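\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rkg}{R_{KG}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{A short proof of the periodicity theorem for Adams operations
on the Green ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $K$ a field of prime characteristic $p$.
Bryant and Johnson proved that the Adams operations $\psi_\Lambda^n$
and $\psi_S^n$ on the Green ring of $G$ over $K$ are periodic in $n$
precisely when $G$ has cyclic Sylow $p$-subgroups. We give a short
proof that treats the two families together. It does not need Symonds'
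theorem on symmetric powers for cyclic groups, Conlon's induction
theorem, or a description of the indecomposable modules.
\end{abstract}

\section{Introduction}

This paper concerns the exterior powers $\Lambda^n(V)$ and symmetric
powers $S^n(V)$ of a finite-dimensional $KG$-module $V$, where $G$ is a
finite group and $K$ is a field of prime characteristic $p$. The way in
which these powers split into indecomposables is recorded in the Green
ring $\Rkg$. The same information is carried by two sequences of
additive maps on $\Rkg$, the Adams operations $\psi_\Lambda^n$ and
$\psi_S^n$ (defined in Section 2). If these sequences are periodic in
$n$, then finitely many of their terms determine all exterior and
symmetric powers of all $KG$-modules.

Bryant \cite[Theorem 7.2]{Br2} established periodicity for groups with
Sylow $p$-subgroups of order $p$. Bryant and Johnson
\cite[Theorems 3.2 and 5.6]{BJ} then proved that each sequence is
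periodic if and only if the Sylow $p$-subgroups of $G$ are cyclic. For
$\psi_\Lambda^n$ they combine classical theorems of Higman, Green and
O'Reilly with a recurrence that comes from the vanishing of high
exterior powers. Their argument for $\psi_S^n$ is considerably longer.
Conlon's induction theorem reduces the problem to groups having a
normal cyclic Sylow $p$-subgroup with cyclic quotient. The
indecomposable modules for these groups and their restrictions are
analysed, and a recurrence modulo relatively projective modules is
drawn from a deep theorem of Symonds \cite{Sy1}. For the converse they
deal separately with subgroups $C_p\times C_p$ and $Q_8$.

Here we prove the same theorem by one argument for both sequences. We
keep from \cite{BJ} the use of the theorems of Higman, Green and
O'Reilly. For cyclic Sylow $p$-subgroups these say that $\Rkg$ has
finitely many homomorphisms to $\C$, and that they separate its
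elements. Each homomorphism turns the generating series of the
$\Lambda^n(V)$, or of the $S^n(V)$, into a rational function whose
poles are roots of unity. Our main observation is that the zeros of
these functions which are not roots of unity form a finite set closed
under $z\mapsto z^{p+1}$. As in the familiar proof of Kronecker's
theorem on algebraic integers, such a set must be empty, and
periodicity follows. For the converse we use Heller translates and
induction, as in \cite{BJ}, but passing to the Frattini quotient of a
Sylow $p$-subgroup removes the division into cases.

Section 2 gives the definitions and the textbook results that we quote.
Sections 3 and 4 prove the two facts about generating series that we
need. These facts are known, from work of Benson \cite{Be1}, Bryant
\cite{Br1} and Symonds \cite{Sy2}, but their proofs are short and we
give them in full. The theorem is proved in Section 5.

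\section{Preliminaries}

Throughout, $G$ is a finite group, $K$ is a field of prime
characteristic $p$, and $KG$-modules other than symmetric algebras are
finite-dimensional. The Green ring $\Rkg$ is the free abelian group on
the isomorphism classes of indecomposable $KG$-modules, with sum and
product given by $\oplus$ and $\otimes_K$. A module and its class are
denoted by the same symbol, and we put
$\C\Rkg=\C\otimes_{\mathbb Z}\Rkg$.

For a $KG$-module $V$ let
\[
\Lambda(V,t)=\sum_{n\geq0}\Lambda^n(V)t^n,\qquad
S(V,t)=\sum_{n\geq0}S^n(V)t^n .
\]
The Adams operations are defined by
\begin{equation}\label{def}
\log\Lambda(V,-t)=-\sum_{n\geq1}\psi_\Lambda^n(V)\frac{t^n}{n},\qquad
\log S(V,t)=\sum_{n\geq1}\psi_S^n(V)\frac{t^n}{n}.
\end{equation}
Differentiation shows that their values lie in $\Rkg$. Both series take
direct sums to products, so $\psi_\Lambda^n$ and $\psi_S^n$ extend to
additive maps on $\Rkg$. These maps commute with restriction to
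subgroups and with extension of scalars. If $\bar K$ is an algebraic
closure of $K$, then $\Rkg\to R_{\bar KG}$ is injective by the
Noether--Deuring theorem.

A \emph{species} is a homomorphism of unital $\C$-algebras
$\C\Rkg\to\C$. The following statement combines Higman's theorem
\cite[(64.1)]{CR1} with that of Green and O'Reilly \cite[(81.90)]{CR2}.

\begin{theorem}\label{classical}
If $G$ has cyclic Sylow $p$-subgroups, then there are finitely many
indecomposable $KG$-modules up to isomorphism, and $\C\Rkg$ is
semisimple. Consequently there are finitely many species, and an
element of $\Rkg$ is determined by its images under them.
\end{theorem}

We use two basic results of invariant theory
\cite[Theorems 1.3.1 and 2.1.1]{Be3}. By Noether's theorem, the ring of
invariants $A=S(V)^G$ is a finitely generated $K$-algebra, and the
symmetric algebra $S(V)$ is a finitely generated $A$-module. By the
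Hilbert--Serre theorem, the Hilbert series of a finitely generated
non-negatively graded $A$-module has the form $f(t)/\prod_i(1-t^{d_i})$,
where $f$ is a polynomial and the $d_i$ are positive integers.

For the converse we need some standard facts about $p$-groups (see
\cite[Chapter 3]{Be2}). Let $K$ be algebraically closed. Green's
indecomposability theorem says that induction from a subgroup of a
$p$-group $P$ to $P$ preserves indecomposability. Thus every
indecomposable summand of a $KP$-module induced from a proper subgroup
has dimension divisible by $p$.

Next let $E$ be elementary abelian of order $p^d>1$, and for $k\geq1$
let $\Omega^k$ be the $k$th Heller translate of the trivial
$KE$-module. So $\Omega^1$ is the augmentation ideal of $KE$. Each
$\Omega^k$ is indecomposable, and
\begin{equation}\label{heller}
(\Omega^1)^{\otimes k}\cong\Omega^k\oplus(\text{a free $KE$-module}).
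\end{equation}
In particular $p\nmid\dim\Omega^k$. The minimum number of generators of
$\Omega^k$ is $\dim H^k(E,K)=\binom{k+d-1}{d-1}$, so the $\Omega^k$ are
pairwise non-isomorphic when $d\geq2$.

\section{The Adams operations of degree prime to $p$}

In this section $K$ is algebraically closed and $k$ is a positive
integer not divisible by $p$. Fix an isomorphism
$\omega\mapsto\hat\omega$ from the group of $k$th roots of unity in $K$
to the group of $k$th roots of unity in $\C$.

Let $c$ be an automorphism of a $KG$-module $M$ with $c^k=1$. Then $M$
is the direct sum of the eigenspaces $M_\omega$ of $c$, which are
submodules, and we define
\[
\tr(c,M)=\sum_{\omega^k=1}\hat\omega\,M_\omega\in\C\Rkg .
\]
This trace is additive on direct sums and multiplicative on tensor
products of pairs $(c,M)$.

\begin{lemma}\label{fixed}
Suppose that $M$ is a direct sum of submodules which are permuted by
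$c$. Then $\tr(c,M)$ is the sum of the traces of $c$ on those summands
that $c$ maps to themselves.
\end{lemma}

\begin{proof}
Let $N=L\oplus cL\oplus\dots\oplus c^{l-1}L$ be the sum of an orbit of
length $l>1$. Then $l\mid k$, so $K$ contains a primitive $l$th root of
unity $\eta$. The automorphism $u$ of $N$ that acts on $c^iL$ as
$\eta^{-i}$ satisfies $cu=\eta uc$, and hence maps $N_\omega$ onto
$N_{\eta\omega}$. Therefore $\tr(c,N)=\hat\eta\tr(c,N)$, and so
$\tr(c,N)=0$.
\end{proof}

Following Benson \cite{Be1}, whose construction is the analogue of
Atiyah's in $K$-theory \cite{At}, we put
\[
\theta_k(V)=\tr(\gamma,V^{\otimes k}),
\]
where $\gamma$ permutes the tensor factors cyclically.

\begin{lemma}\label{endo}
The map $\theta_k$ extends to a unital $\C$-algebra endomorphism of
$\C\Rkg$.
\end{lemma}

\begin{proof}
On expanding $(U\oplus V)^{\otimes k}$ we obtain $2^k$ summands permuted
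by $\gamma$, of which only $U^{\otimes k}$ and $V^{\otimes k}$ are
fixed. So $\theta_k$ is additive, by Lemma \ref{fixed}. It is
multiplicative because the isomorphism
$(U\otimes V)^{\otimes k}\cong U^{\otimes k}\otimes V^{\otimes k}$
carries $\gamma$ to $\gamma\otimes\gamma$. Clearly $\theta_k(K)=K$.
\end{proof}

The next result is a form of Bryant's factorisation theorem for Adams
operations \cite{Br1}.

\begin{proposition}\label{product}
Let $V$ be a $KG$-module, and let $F(t)=\sum_jF_jt^j$ be either $S(V,t)$
or $\Lambda(V,-t)$. Then
\begin{equation}\label{key}
\sum_{j\geq0}\theta_k(F_j)\,t^{jk}=\prod_{\zeta^k=1}F(\zeta t),
\end{equation}
where $\zeta$ runs over the complex $k$th roots of unity. Moreover
$\psi_\Lambda^k(V)=\psi_S^k(V)=\theta_k(V)$.
\end{proposition}

\begin{proof}
Let $W$ be the direct sum of $k$ copies of $V$, and let $c$ permute the
copies cyclically. We compute $\sum_n\tr(c,S^n(W))t^n$ in two ways.

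First, $S(W)$ is the tensor product of the algebras $S(W_\omega)$. Each
$W_\omega$ is isomorphic to $V$, and $c$ acts on $S^j(W_\omega)$ as the
scalar $\omega^j$. So the series equals $\prod_\zeta S(V,\zeta t)$.

Second, the original decomposition of $W$ gives
\[
S^n(W)=\bigoplus_{j_1+\dots+j_k=n}
S^{j_1}(V)\otimes\dots\otimes S^{j_k}(V).
\]
These summands are permuted by $c$. The fixed ones are the modules
$S^j(V)^{\otimes k}$ with $n=jk$, and on them $c$ acts as $\gamma$. By
Lemma \ref{fixed} the series equals $\sum_j\theta_k(S^j(V))t^{jk}$.
This proves \eqref{key} for $S(V,t)$.

The same calculation applies to exterior powers, except that $c$ acts
on $\Lambda^j(V)^{\otimes k}$ as $(-1)^{j(k-1)}\gamma$. (The sign
matters only for even $k$, and then $p$ is odd and $\widehat{-1}=-1$.)
Thus
\[
\sum_{j\geq0}(-1)^{j(k-1)}\theta_k(\Lambda^j(V))\,t^{jk}
=\prod_\zeta\Lambda(V,\zeta t),
\]
and replacing $t$ by $-t$ gives \eqref{key} for $\Lambda(V,-t)$.

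For the last assertion, take logarithms in \eqref{key} and compare
coefficients of $t^k$, using \eqref{def}.
\end{proof}

\section{Rationality of the series $S(V,t)$}

We continue to assume that $K$ is algebraically closed. The quotient
$H/J$ in the proof below is the module that Symonds
\cite[Section 2]{Sy2} denotes by $\Hom_{KG}^{\oplus}(U,S(V))$, and the
argument is his.

\begin{lemma}\label{rational}
Let $U$ and $V$ be $KG$-modules with $U$ indecomposable, and let $m_n$
be the multiplicity of $U$ as a direct summand of $S^n(V)$. Then
$\sum_nm_nt^n$ is a rational function whose poles in $\C$ are roots of
unity.
\end{lemma}

\begin{proof}
Put $A=S(V)^G$, $H_n=\Hom_{KG}(U,S^n(V))$ and $H=\bigoplus_nH_n$. Then
$H$ is a graded $A$-submodule of $\Hom_K(U,S(V))$, which is a direct
sum of $\dim U$ copies of $S(V)$. By Noether's theorem $H$ is finitely
generated.

Let $J_n$ consist of the maps in $H_n$ that are not split injections,
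and decompose $S^n(V)$ into indecomposables. The ring
$\operatorname{End}_{KG}(U)$ is local, so a map lies in $J_n$ exactly
when none of its components is an isomorphism. Since the residue field
of this ring is $K$, it follows that $J_n$ is a subspace of codimension
$m_n$ in $H_n$.

Multiplication by a homogeneous element $a\in A$ is a
$KG$-homomorphism, so if $af$ is a split injection then so is $f$.
Hence $J=\bigoplus_nJ_n$ is an $A$-submodule of $H$. Now apply the
Hilbert--Serre theorem to $H/J$.
\end{proof}

\section{Periodicity of the Adams operations $\psi_\Lambda^n$ and
$\psi_S^n$}

We can now prove the theorem of Bryant and Johnson, including the
stronger form of the converse obtained in their proof.

\begin{theorem}\label{main}
Let $K$ be any field of prime characteristic $p$ and let $G$ be a finite
group.
\begin{itemize}
\item[\rm(i)] If $G$ has cyclic Sylow $p$-subgroups, there is a positive
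integer $N$ such that $\psi_\Lambda^{n+N}=\psi_\Lambda^n$ and
$\psi_S^{n+N}=\psi_S^n$ on $\Rkg$ for all $n\geq1$.
\item[\rm(ii)] Otherwise the maps $\psi_\Lambda^k=\psi_S^k$, for
$p\nmid k$, are pairwise distinct, and so neither sequence is periodic.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $\Rkg$ embeds in $R_{\bar KG}$ compatibly with the Adams
operations, we may take $K$ to be algebraically closed. Let $V$ be an
indecomposable $KG$-module and let $F(t)$ be $S(V,t)$ or
$\Lambda(V,-t)$. For a species $s$, write $F_s(t)\in\C[[t]]$ for the
result of applying $s$ to the coefficients of $F(t)$.

Each $F_s$ is a rational function with $F_s(0)=1$ whose poles in $\C$
are roots of unity. Indeed, for exterior powers it is a polynomial. For
symmetric powers it is a linear combination of the series in Lemma
\ref{rational}, one for each of the finitely many indecomposables $U$.

Let $Z$ be the set of complex numbers that are zeros of some $F_s$ and
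are not roots of unity. Then $0\notin Z$, and $Z$ is finite because
there are finitely many species. Put $k=p+1$. If $s$ is a species then
so is $s'=s\circ\theta_k$, by Lemma \ref{endo}, and applying $s$ to
\eqref{key} gives
\[
F_{s'}(t^k)=\prod_{\zeta^k=1}F_s(\zeta t).
\]
Suppose that $z\in Z$, with $F_s(z)=0$. No $\zeta z$ is a root of unity,
so no factor on the right has a pole at $t=z$. Hence $F_{s'}(z^k)=0$,
and so $z^k\in Z$. But then $z,z^k,z^{k^2},\dots$ are infinitely many
distinct elements of $Z$. Therefore $Z$ is empty.

Thus all zeros and poles of the $F_s$ in $\C$ are roots of unity. There
are finitely many choices of $V$, $F$ and $s$, so there is a single
positive integer $N$ such that, for every choice,
\[
F_s(t)=\prod_{\alpha^N=1}(1-\alpha t)^{e_\alpha}
\]
with integers $e_\alpha$ depending on the choice. Taking logarithms and
using \eqref{def}, we obtain
\[
s(\psi_\Lambda^n(V))=\sum_\alpha e_\alpha\alpha^n
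\qquad\text{or}\qquad
s(\psi_S^n(V))=-\sum_\alpha e_\alpha\alpha^n,
\]
according as $F(t)$ is $\Lambda(V,-t)$ or $S(V,t)$. These expressions
are unchanged when $n$ is replaced by $n+N$. By Theorem \ref{classical}
the species separate the elements of $\Rkg$, and (i) follows.

(ii) Let $P$ be a Sylow $p$-subgroup of $G$. Since $P$ is not cyclic,
its Frattini quotient $E=P/\Phi(P)$ is elementary abelian of rank at
least $2$. Regard the $KE$-modules $\Omega^k$ of Section 2 as
$KP$-modules, and put $V=\Omega^1$ and $M=V{\uparrow}^G$. We show that
the elements $\psi_S^k(M)$ with $p\nmid k$ are distinct. The
construction of $M$ commutes with extension of scalars, so we may again
take $K$ to be algebraically closed. Proposition \ref{product} then
gives $\psi_\Lambda^k=\psi_S^k=\theta_k$ whenever $p\nmid k$.

Every automorphism of $P$ induces an automorphism of $KE$ that
preserves the augmentation ideal. So the conjugate of $V$ by any element
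of $N_G(P)$ is isomorphic to $V$, and Mackey's formula gives
\[
M{\downarrow}_P=rV+W,
\]
where $r=|N_G(P):P|$ and $W$ is a direct sum of modules induced from
proper subgroups of $P$.

Let $I$ be the subspace of $\C R_{KP}$ spanned by the indecomposables of
dimension divisible by $p$. The tensor product of a module induced from
a subgroup with any other module is induced from the same subgroup.
Hence, by Green's indecomposability theorem, every direct summand of
$W^{\otimes k}$ lies in $I$, and so $\theta_k(W)\in I$. By
\eqref{heller} and the Krull--Schmidt theorem, $\Omega^k$ occurs once in
exactly one eigenspace of $\gamma$ on $V^{\otimes k}$, and all other
indecomposable summands of the eigenspaces lie in $I$. Therefore
\[
\psi_S^k(M){\downarrow}_P=r\theta_k(V)+\theta_k(W)
\equiv r\zeta_k\,\Omega^k\pmod I
\]
for some root of unity $\zeta_k\in\C$. The $\Omega^k$ are pairwise
non-isomorphic indecomposables of dimension prime to $p$, so they are
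linearly independent modulo $I$. This proves (ii).
\end{proof}

The proof does not give a numerical value for the period. In particular
we do not reprove the further results of \cite{BJ} on cyclic
$p$-groups, namely the minimum periods and the formula for $\psi_S^n$
in terms of $\psi_\Lambda^n$. Nor do we settle the conjecture made there
that, for cyclic Sylow $p$-subgroups, each minimum period is the
exponent of $G$ or twice the exponent.

\end{document}
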